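\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Ass}{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lh}{L_{\mathrm h}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

\title{Optimal Weyl asymptotics of bisingular operators\\ and Dirichlet's exponent}
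\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal remainder in Weyl's formula for positive elliptic
bisingular operators on the product of two closed manifolds, in all dimensions
$n_i$ and for all positive orders $m_i$. If the ratios $n_i/m_i$ have a common
value $l$, the remainder is $O(\lambda^{l-1/(m_1+m_2)})$. No tensor product
structure is assumed, and the result extends to systems and to any number of
factors. On every pair of manifolds we construct classical operators which attain
the estimate. In particular, Dirichlet's exponent $1/2$ for the divisor problem is
the exact exponent for the corresponding class of operators on the torus.

\medskip\noindent
\textbf{Keywords} Weyl's law, bisingular operators, sharp remainder, divisor problem.

\noindent\textbf{Mathematics Subject Classification} 35P20, 58J40, 58J50.
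\end{abstract}

\section*{Introduction}

Bisingular operators, due to L. Rodino \cite{Ro} (see also \cite{NR}), act on a
product $M_1\times M_2$ of closed manifolds and have a separate order $m_i$ in each
group of covariables. Their principal symbol is a pair of operator valued
functions. The class contains the tensor products $A_1\otimes A_2$, but in general
the variables do not separate.

Let $n_i=\dim M_i$ and $l_i=n_i/m_i$, with $l_1\ge l_2$. For a positive elliptic
operator $A$ in this class, U. Battisti \cite{Ba} obtained the counting function
$N_A(\lambda)$ up to an error $O(\lambda^{l_1-\delta})$, with an unspecified
$\delta>0$. Our purpose is to find the true size of the error. Under the same
hypotheses we prove
\begin{equation}\label{main}\tag{1}
N_A(\lambda)=
\begin{cases}
C\lambda^{l}\log\lambda+C'\lambda^{l}+O\big(\lambda^{l-\frac1{m_1+m_2}}\big),
 & l_1=l_2=l,\\[2pt]
C_1\lambda^{l_1}+C_2\lambda^{l_2}+O\big(\lambda^{\frac{n_1+n_2-1}{m_1+m_2}}\big),
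 & \frac{n_1-1}{m_1}<l_2<l_1,\\[2pt]
C_1\lambda^{l_1}+O\big(\lambda^{\frac{n_1-1}{m_1}}\log\lambda\big),
 & l_2=\frac{n_1-1}{m_1},\\[2pt]
C_1\lambda^{l_1}+O\big(\lambda^{\frac{n_1-1}{m_1}}\big),
 & l_2<\frac{n_1-1}{m_1}.
\end{cases}
\end{equation}
We also prove that $O$ cannot be replaced by $o$ in any line, whatever the
manifolds and the orders. Thus \eqref{main} is the counterpart of H\"ormander's
theorem \cite{Ho} for the bisingular calculus. For $k$ factors the remainder is
$O(\lambda^\theta\log^\kappa\lambda)$, where $\theta$ solves
$\sum_i(n_i-\theta m_i)_+=1$ and $\kappa$ is the number of indices with
$l_i=\theta$.

The explicit remainder estimates known to us concern tensor products.
Battisti, Borsero and Coriasco \cite{BBC} proved for them the last two lines of
\eqref{main}, with sharpness, and the one-term formula with error
$O(\lambda^{l_2})$ in the second range. Gramchev, Pilipovi\'c, Rodino and Vindas
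\cite{GPRV} studied tensor products of several factors and lower order
perturbations. Using Dirichlet's hyperbola method, they obtained the second line
when the eigenvalues of the factors are powers of arithmetic progressions.
Recently Ponge and Tian \cite{PT} gave, for $\Delta\otimes\Delta$, any power saving
smaller than $1/6$; for orders $(2,2)$ the saving in \eqref{main} is $1/4$. These
estimates rest on the factorization of the spectrum, which is not available here.

We replace it by a hyperbola method in phase space. The region
$|\xi_1|\sim r_1$, $|\xi_2|\sim r_2$ carries about $r_1^{n_1}r_2^{n_2}$ states. If
$r_1\ge r_2$, we regard $A$ as an operator on $M_1$ with operator valued symbol and
count these states with relative error $1/r_1$. Summing the errors along
$r_1^{m_1}r_2^{m_2}=\lambda$ produces the remainders in \eqref{main}. The
eigenvalues of the operator valued symbol may cross, so no wave parametrix is
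used. That positivity of a commutator suffices for a sharp remainder is an idea of
V. Ivrii \cite{Iv}; a stationary version is in \cite[Ch.~12]{DS}. We give a direct
proof with the uniformity we need, combining the differential inequality of
Jensen, Mourre and Perry \cite{JMP} with Pleijel's formula \cite{Pl}, which was
applied to Weyl remainders by Agmon \cite{Ag}.

Section \ref{s1} fixes the class of operators. Section \ref{s2} compares the
spectral projections of an operator with those of its symbol. Weyl's formula is
stated and proved in Section \ref{s3}. Section \ref{s4} contains the examples
showing optimality and the connection with the divisor problem.

\section{Bisingular and multisingular operators}\label{s1}

Let $M=M_1\times\dots\times M_k$, where $M_i$ is a closed Riemannian manifold of
dimension $n_i\ge1$. Operators act on $\C^d$-valued functions. For $s\in\R^k$ put
\[
\Lambda_i=(1-\Delta_{M_i})^{1/2},\qquad \Lambda^s=\prod_i\Lambda_i^{s_i},\qquad
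\|u\|_s=\|\Lambda^su\|_{L^2},
\]
and let $H^s$ be the corresponding Sobolev space. The unit vectors of $\R^k$ are
denoted by $e_i$. For $I\subset\{1,\dots,k\}$ we write $M_I=\prod_{i\in I}M_i$,
$S^*M_I=\prod_{i\in I}S^*M_i$, $n_I=\sum_{i\in I}n_i$ and $m_I=\sum_{i\in I}m_i$.
Charts need not be connected, so any two points of $M_i$ lie in a common chart.

\begin{definition}\label{class}
Let $m\in\R^k$. We write $A\in L^m(M)$ if, for every product $U$ of charts and all
$\varphi,\varphi'\in C_c^\infty(U)$, we have $\varphi A\varphi'=\Op(a)$ with
$a\in S^m$, that is,
\[
|\partial_x^\beta\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_k}^{\alpha_k}a(x,\xi)|
\le C_{\alpha\beta}\prod_i\langle\xi_i\rangle^{m_i-|\alpha_i|}.
\]
We write $A\in\Lh^m(M)$ if moreover, for each $i$, there is a function $a_i$,
positively homogeneous of degree $m_i$ in $\xi_i$, such that $a-a_i$ satisfies the
estimates of $S^{m-e_i}$ for $|\xi_i|\ge1$.
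\end{definition}

For $k=2$, $\Lh^m$ contains the class $L^{m_1,m_2}_{\mathrm{pr}}$ of \cite{Ro,Ba},
and hence the classical bisingular operators of \cite{NR}. We use the following
rules, in which all bounds depend on finitely many seminorms.
\begin{itemize}
\item[i)] $L^mL^{m'}\subset L^{m+m'}$, and $A\in L^m$ maps $H^{s+m}$ to $H^s$. If $T$
is a scalar operator of order $\delta$ on $M_i$, then
$[A,T]\in L^{m+(\delta-1)e_i}$.
\item[ii)] Quantizing $a_i$ in the variables other than $(x_i,\xi_i)$ gives the
principal symbol $\sigma_i(A)(x_i,\xi_i)$, an operator of class $\Lh$ on the
product of the other factors. The maps $\sigma_i$ are multiplicative and commute
with one another. Their composition over $i\in I$ is denoted by $\sigma_I$.
\item[iii)] If $A\in\Lh^m$ and $m_j=0$ for $j\neq i$, then $A$ is a
pseudodifferential operator of order $m_i$ on $M_i$, with principal symbol
$\sigma_i(A)$, whose symbol takes values in the bounded operators on $L^2$ of the
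other factors.
\end{itemize}
For $k=2$ this is the calculus of \cite{Ro}, and the number of factors plays no
role in the proofs. Indeed, the Fourier transform $\hat b(\nu,\xi)$ in $x$ of a
local symbol decreases rapidly in $\nu$, and the symbol of a product is
$(2\pi)^{-\dim M}\int e^{ix\nu}a(x,\xi+\nu)\hat b(\nu,\xi)\,d\nu$. Peetre's
inequality in each group of variables gives boundedness and the product rule.
Replacing $\xi_i+\nu_i$ by $\xi_i$ changes the integral by a symbol whose order is
lower by $e_i$; this gives the commutator rule and multiplicativity. Next, $a_i$ is
the limit of $t^{-m_i}a(x,\dots,t\xi_i,\dots)$ as $t\to\infty$, uniformly in the
symbol class of the other variables. So these limits can be iterated in any order.
Finally, iii) follows from i) for $k-1$ factors.

\begin{Ass}\label{ass}
$A\in\Lh^m(M)$ with all $m_i>0$, $A$ is formally selfadjoint, and
$(Au,u)\ge c\|u\|_{m/2}^2$ for some $c>0$ and all smooth $u$.
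\end{Ass}

Such an operator has a selfadjoint realization with form domain $H^{m/2}$ and
discrete spectrum $\{\lambda_j\}$, listed with multiplicity. We set
$N_A(\lambda)=\#\{j:\lambda_j\le\lambda\}$ and $\zeta(A,s)=\sum_j\lambda_j^{-s}$.

\begin{remark}
The positive selfadjoint elliptic operators of \cite{Ba} satisfy Assumptions
\ref{ass}. They have a parametrix in $L^{-m}$ \cite{Ro} and are invertible, so they
are isomorphisms $H^m\to L^2$. By interpolation, the domain of $A^{1/2}$ is
$H^{m/2}$.
\end{remark}

\begin{lemma}\label{powers}
If $A$ satisfies Assumptions \ref{ass}, so do the operators $\sigma_I(A)(\varrho)$,
uniformly in $\varrho\in S^*M_I$, and the powers $A^{2j}$, $j\ge1$.
\end{lemma}

\begin{proof}
For the symbols, test the inequality on functions which oscillate rapidly in one
factor. For the powers, we show that $A:H^{s+m/2}\to H^{s-m/2}$ is an isomorphism
whenever all $s_i\ge0$. This is clear for $s=0$. Assume it for $s$, let
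$0<\delta\le1$, and let $u\in H^{s+m/2}$ with $Au\in H^{s+\delta e_i-m/2}$. With
$T_\epsilon=\Lambda_i^\delta(1+\epsilon\Lambda_i)^{-1}$, rule i) shows that
$AT_\epsilon u=T_\epsilon Au+[A,T_\epsilon]u$ is bounded in $H^{s-m/2}$ as
$\epsilon\to0$. Hence $u\in H^{s+\delta e_i+m/2}$, which proves the claim. It
follows that the eigenfunctions are smooth and that
$(A^{2j}u,u)=\|A^ju\|^2\ge c\|u\|^2_{jm}$.
\end{proof}

\section{Spectral projections and operator valued symbols}\label{s2}

In this section $X$ is a closed Riemannian manifold of dimension $n$,
$\Lambda=(1-\Delta_X)^{1/2}$, $m>0$ is a number, and $\cH$ is a separable Hilbert
space. We use the semiclassical calculus \cite{DS,Zw} for symbols with values in
the bounded operators on $\cH$.

Let $P$ be a formally selfadjoint pseudodifferential operator of order $m$ on $X$
with such a symbol, equal to a homogeneous symbol $p(x,\xi)$ modulo order $m-1$.
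Assume $P\ge c\Lambda^m$ with $c>0$, so that $p(x,\xi)\ge c|\xi|^m$. Let $W$ be a
selfadjoint operator in $\cH$ with a positive lower bound. Define, by their
quadratic forms,
\[
A=W^{1/2}PW^{1/2},\qquad a(x,\xi)=W^{1/2}p(x,\xi)W^{1/2}.
\]
We denote by $E_\lambda(\cdot)$ the spectral projection for $(-\infty,\lambda]$, and
put $\Pi_v=(\cdot,v)v$ for $v\in\cH$.

\begin{proposition}\label{key}
Let $\chi\in C_c^\infty((\frac12,2))$ be real. For all $r\ge1$, $\lambda>0$ and
$v\in\cH$,
\begin{multline*}
\Big|\Tr\big[(\chi^2(\Lambda/r)\otimes\Pi_v)E_\lambda(A)\big]
-\frac1{(2\pi)^n}\int_{T^*X}\chi^2(|\xi|/r)\,\big(E_\lambda(a(x,\xi))v,v\big)\,dx\,d\xi\Big|\\
\le Cr^{n-1}\big\|(1+r^mW/\lambda)^{-1/2}v\big\|^2 .
\end{multline*}
The constant depends only on $X$, $\chi$, $m$, $c$ and finitely many seminorms of
$P$. In particular it does not depend on $W$.
\end{proposition}

We begin with some reductions. Put $h=1/r$. Replacing $W$ by $r^mW/\lambda$, we may
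take $\lambda=1$ and $A=W^{1/2}h^mPW^{1/2}$. We normalize
$\|(1+W)^{-1/2}v\|=1$. Since $E_1(B)\le2(1+B)^{-1}$ for $B\ge0$, both terms are
bounded if $h$ stays away from $0$. So we assume $h$ small.

The trace equals $h^{-n}\int_X(E_1(A)u_x,u_x)\,dx$, where
$u_x=h^{n/2}\chi(h\Lambda)\delta_x\otimes v$. Fix $x$ and take coordinates $y$
centered at $x$, in which the Riemannian density is $dy$ and the metric at $x$ is
Euclidean. All estimates will be uniform in $x$. By the functional calculus
\cite[Ch.~14]{Zw}, $u_x$ agrees, up to a function $O(h^\infty)$ in $C^\infty$ times
$v$, with a cutoff of
\begin{equation}\label{utilde}
\tilde u(y)=(2\pi)^{-n}h^{-n/2}\int e^{iy\xi/h}\beta(\xi)v\,d\xi .
\end{equation}
Here $\beta=\chi(|\xi|)+O(h)$ is bounded in $C_c^\infty(\{\frac13<|\xi|<3\})$. Let
$A_0=W^{1/2}p(0,hD)W^{1/2}$ on $L^2(\R^n;\cH)$. Then
\[
(E_1(A_0)\tilde u,\tilde u)
=(2\pi)^{-n}\int\chi^2(|\xi|)\big(E_1(a(x,\xi))v,v\big)\,d\xi+O(h),
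\]
and it suffices to prove
\begin{equation}\label{goal}
(E_1(A)u_x,u_x)=(E_1(A_0)\tilde u,\tilde u)+O(h).
\end{equation}

On $X$ we use the norm
$\|w\|_+^2=\|w\|^2+\|(h\Lambda)^{m/2}W^{1/2}w\|^2$, and on $\R^n$ the same norm with
$|hD|$ in place of $h\Lambda$. The dual norms are $\|\cdot\|_-$. If a bounded form
$T$ satisfies $|(Tw,w)|\ge\delta\|w\|_+^2$, the Lax--Milgram lemma gives
\begin{equation}\label{LM}
\|T^{-1}\|_{-\to+}\le\delta^{-1},\qquad \delta\|T^{-1}f\|_+^2\le|(T^{-1}f,f)|.
\end{equation}

We now interpolate between $A$ and $A_0$ by a model operator. Take real functions
$\varphi\in C_c^\infty(\{|y|<1\})$, equal to $1$ for $|y|\le\frac12$, and
$\psi\in C_c^\infty(\R^n\setminus0)$, equal to $1$ for $\frac16\le|\xi|\le6$. Let
$p_h$ be the local semiclassical Weyl symbol of $h^mP$. For small $y$ and
$\xi\in\supp\psi$, it is selfadjoint and equals $p+O(h)$ with all derivatives. For
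small $\epsilon>0$ set
\begin{gather*}
b=\varphi(y/\epsilon)\psi(\xi)\big(p_h(y,\xi)-p(0,\xi)\big),\qquad
V=\psi(hD)\Op_h^w(b)\psi(hD),\\
\tilde A=A_0+W^{1/2}VW^{1/2}.
\end{gather*}
For $1\le|z|\le2$ and $\phi=\arg z\in(0,\pi]$ we consider
\[
S(z)=((A-z)^{-1}u_x,u_x),\quad
\tilde S(z)=((\tilde A-z)^{-1}\tilde u,\tilde u),\quad
S_0(z)=((A_0-z)^{-1}\tilde u,\tilde u).
\]

\begin{lemma}\label{model}
If $\epsilon$ is fixed small enough and $h$ is small, then $|S_0(z)|\le C$ and
$|\tilde S(z)-S_0(z)|\le Ch$, uniformly in $z$.
\end{lemma}

\begin{proof}
Let $G=i(y\cdot\partial_y+n/2)$. This operator is selfadjoint, and its commutator
acts on Weyl symbols as $i(y\cdot\partial_y-\xi\cdot\partial_\xi)$. In particular
$[G,A_0]=-imA_0$.

Let $V_j=\mathrm{ad}_G^jV$ and $\cV_j=W^{1/2}V_jW^{1/2}$, for $0\le j\le6$. Each
$V_j$ is a finite sum of operators $\psi'(hD)\Op_h^w(b')\psi''(hD)$, with
$\psi',\psi''$ supported in $\supp\psi$. The symbols $b'$ are supported in
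$|y|\le\epsilon$ and satisfy $\|b'\|\le C(|y|+h)$, with $C$ independent of
$\epsilon$. For fixed $\epsilon$ we can write $b'=\sum y_\nu c_\nu+hc_0$, where the
$c$'s and their derivatives are bounded. The Calder\'on--Vaillancourt theorem gives
$\|\Op_h^w(b')\|\le C\sup\|b'\|+C_\epsilon h^{1/2}$. So, for $h\le h_0(\epsilon)$,
\begin{align}
|(\cV_jw,w')|&\le C\epsilon\,(A_0w,w)^{1/2}(A_0w',w')^{1/2},\label{V1}\\
\|\cV_jw\|_-&\le C_\epsilon\big(h\|W^{1/2}w\|+\||y|W^{1/2}w\|\big).\label{V2}
\end{align}

For $0\le\eta\le\eta_0$ define
\[
A(\eta)=e^{-im\eta}A_0+\sum_{j=0}^4\frac{\eta^j}{j!}\cV_j,\qquad
u_{\pm\eta}=\sum_{j=0}^4\frac{(\pm\eta)^j}{j!}G^j\tilde u .
\]
Put $q=(A_0w,w)$. Since $\cV_0$ is symmetric, \eqref{V1} lets us fix $\epsilon$ and
$\eta_0$ so small that $(A(\eta)w,w)$ has real part in $[q/2,2q]$ and imaginary part
in $[-2m\eta q,-m\eta q/2]$. This number then makes an angle at least
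$c(\phi+\eta)$ with $z$. Therefore
\begin{equation}\label{coer}
|((A(\eta)-z)w,w)|\ge c(\phi+\eta)\|w\|_+^2 .
\end{equation}
The same holds for $e^{-im\eta}A_0$. By \eqref{LM}, the inverses
$R=(A(\eta)-z)^{-1}$ and $R_0=(e^{-im\eta}A_0-z)^{-1}$ have norm at most
$C/(\phi+\eta)$ from $-$ to $+$.

Let $f$ be one of $u_{\pm\eta}$, $G^5\tilde u$. It has the form \eqref{utilde} with
another $\beta$, so $\|f\|_-\le C$. The vector $R_0f$ is obtained by replacing $v$
with $(e^{-im\eta}a(x,\xi)-z)^{-1}v$. Multiplied by $W^{1/2}$, this function of
$\xi$ is $O(\eta^{-1})$ and its gradient is $O(\eta^{-2})$. Multiplication by $y$
acts as $ih\partial_\xi$, so \eqref{V2} gives $\|\cV_jR_0f\|_-\le Ch\eta^{-2}$. The
resolvent identity then yields
\begin{equation}\label{diff}
\|(R-R_0)f\|_+\le Ch\eta^{-3},\qquad \|\cV_5Rf\|_-\le Ch\eta^{-3}.
\end{equation}

Set $F(\eta)=(Ru_\eta,u_{-\eta})$ and $F_0(\eta)=(R_0u_\eta,u_{-\eta})$, so that
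$F(0)=\tilde S$ and $F_0(0)=S_0$. We have
\[
A'(\eta)=[G,A(\eta)]-\frac{\eta^4}{4!}\cV_5,\qquad
\frac{d}{d\eta}u_\eta=Gu_\eta-\frac{\eta^4}{4!}G^5\tilde u .
\]
The identity $[G,R]=-R[G,A(\eta)]R$ holds, because the dilations $e^{itG}$ preserve
the spaces $\pm$ and conjugate $A(\eta)$ differentiably in norm. The terms
containing $G$ itself therefore cancel in $F'$, and
\[
F'(\eta)=\frac{\eta^4}{4!}\Big[(R\cV_5Ru_\eta,u_{-\eta})-(RG^5\tilde u,u_{-\eta})
+(Ru_\eta,G^5\tilde u)\Big].
\]
The same formula, with $R_0$ and without the first term, gives $F_0'$. Thus
$|F_0'|\le C$, and $|F'-F_0'|\le Ch$ by \eqref{diff}. At $\eta=\eta_0$ we have
$|F_0|\le C$ and $|F-F_0|\le Ch$. Integration over $[0,\eta_0]$ ends the proof.
\end{proof}

\begin{lemma}\label{local}
If $\phi\ge h/2$, then $|S(z)|\le C$ and $|S(z)-\tilde S(z)|\le C(h/\phi)^2$.
\end{lemma}

\begin{proof}
Choose real cutoffs $\varphi_2\prec\varphi_1\prec\varphi(\cdot/\epsilon)$ and
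$\psi_2\prec\psi_1\prec\psi$, where $f\prec g$ means $g=1$ near $\supp f$. We take
$\varphi_2=1$ near $0$ and $\psi_2=1$ for $\frac14\le|\xi|\le4$. Let
\[
\cJ=\varphi_1(y)\psi_1(hD),\qquad Q=\psi_2(hD)\varphi_2(y)\psi_2(hD),\qquad
K=A\cJ-\cJ\tilde A,
\]
where $\cJ$ maps functions on $\R^n$ to functions on $X$.

The operators $h^mP$ and $p(0,hD)+V$ have the same complete symbol near
$\supp\varphi_1\times\supp\psi_1$. The operators $\cJ$ and $Q$ are scalar and
commute with $W$, and $\cJ$ is microlocally the identity near the microsupport of
$Q$. Hence
\begin{equation}\label{comm}
\|K\|_{+\to-}+\|[Q,\tilde A]\|_{+\to-}\le Ch,\qquad \|KQ\|_{+\to-}=O(h^\infty).
\end{equation}
Here the weights $|hD|^{-m/2}$ and $(h\Lambda)^{-m/2}$ cause no loss. On $\R^n$ all
the operators are exactly localized to an annulus in frequency. On $X$ they are so
localized modulo smoothing operators $O(h^\infty)$, and $h\Lambda\ge h$. For the
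same reasons, $u_x-\cJ\tilde u$, $\cJ^*u_x-\tilde u$ and $Q\tilde u-\tilde u$ are
$O(h^\infty)$ in $\|\cdot\|_-$.

Write now $R=(A-z)^{-1}$ and $\tilde R=(\tilde A-z)^{-1}$. The inequality
\eqref{coer} with $\eta=0$ holds for both $A$ and $\tilde A$. By \eqref{LM} and
Lemma \ref{model},
\[
\|\tilde R\|_{-\to+}\le C\phi^{-1},\qquad
\|\tilde R\tilde u\|_+\le C\phi^{-1/2},\qquad
\|R^*u_x\|_+\le C\phi^{-1/2}|S|^{1/2}.
\]
From $R\cJ=\cJ\tilde R-RK\tilde R$ we get
$S-\tilde S=-(K\tilde R\tilde u,R^*u_x)+O(h^\infty)$. Moreover, modulo
$O(h^\infty)$,
\[
K\tilde R\tilde u=K\tilde RQ\tilde u
=KQ\tilde R\tilde u+K\tilde R[Q,\tilde A]\tilde R\tilde u,
\]
so $\|K\tilde R\tilde u\|_-\le Ch^2\phi^{-3/2}$ by \eqref{comm}. Consequently
\[
|S-\tilde S|\le C(h/\phi)^2|S|^{1/2}+O(h^\infty).
\]
Since $\tilde S$ is bounded and $h/\phi\le2$, this first gives $|S|\le C$ and then
the second assertion.
\end{proof}

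\begin{proof}[Proof of Proposition \ref{key}]
Let $z_0=1+ih$, and let $\Gamma$ be the counterclockwise arc of $|z|=|z_0|$ from
$z_0$ to $\bar z_0$. Pleijel's inequality \cite{Pl} states that a finite positive
measure $\mu$ on $[0,\infty)$, with $S_\mu(z)=\int(t-z)^{-1}d\mu(t)$, satisfies
\[
\Big|\mu([0,1])+\frac1{2\pi i}\int_\Gamma S_\mu(z)\,dz\Big|\le Ch|S_\mu(z_0)|
\]
with an absolute constant. Apply it to the two spectral measures in \eqref{goal},
and recall that $S_\mu(\bar z)=\overline{S_\mu(z)}$. By Lemmas \ref{model} and
\ref{local}, the two sides of \eqref{goal} differ by at most
\[
Ch+C\int_{h/2}^\pi\Big(h+\frac{h^2}{\phi^2}\Big)d\phi\le Ch.\qedhere
\]
\end{proof}

\section{Weyl's formula with optimal remainder}\label{s3}

Let $k\ge2$ and $l_i=n_i/m_i$. Define
\begin{equation}\label{theta}
\theta=\max_{I\ne\emptyset}\frac{n_I-1}{m_I},\qquad
\kappa=\#\{i:l_i=\theta\},\qquad I_+=\{i:l_i>\theta\}.
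\end{equation}
Equivalently, $\theta$ is the solution of $\sum_i(n_i-\theta m_i)_+=1$. Note that
$0<\theta<\max_il_i$.

\begin{theorem}\label{weyl}
Let $A$ satisfy Assumptions \ref{ass}. Then $\zeta(A,s)$ extends meromorphically to
$\operatorname{Re}s>\theta$. Its poles there are among the $l_i$, and the order of a
pole $l$ is at most $\#\{i:l_i=l\}$. As $\lambda\to\infty$,
\begin{equation}\label{W}
N_A(\lambda)=\sum_{l\in\{l_i:\,i\in I_+\}}\Res_{s=l}\Big(\zeta(A,s)\frac{\lambda^s}{s}\Big)
+O\big(\lambda^\theta\log^\kappa\lambda\big).
\end{equation}
The sum depends only on the principal symbols $\sigma_i(A)$, $i\in I_+$.
\end{theorem}

Since $N_A(\lambda)=N_{A^{2j}}(\lambda^{2j})$, Lemma \ref{powers} allows us to assume
in the proof that $m_i>n_i$ for all $i$. Then $\theta<1$.

Fix a real $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{r\in2^\Z}\chi^2(t/r)=1$ for
$t>0$, and let $\omega(t)=\sum_{r=1,2,4,\dots}\chi^2(t/r)$. Thus $\omega=0$ on
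$[0,\frac12]$ and $\omega=1$ on $[1,\infty)$. Let $J\subset\{1,\dots,k\}$, and let
$B$ satisfy Assumptions \ref{ass} on $M_J$, with orders $(m_i)_{i\in J}$. For
$I\subset J$ put
\begin{gather*}
N_B^I(\lambda)=\frac1{(2\pi)^{n_I}}\int_{T^*M_I}\prod_{i\in I}\omega(|\xi_i|)\,
\Tr E_\lambda\big(\sigma_I(B)(x_I,\xi_I)\big)\,dx_I\,d\xi_I,\\
\cD_B(\lambda)=\sum_{I\subset J}(-1)^{|I|}N_B^I(\lambda),
\end{gather*}
where $N_B^\emptyset=N_B$. If $J=\emptyset$, then $B$ is a positive matrix. We denote
by $\cR_j$ the space of measurable functions on $(0,\infty)$ which vanish near $0$
and are bounded by $C\lambda^\theta\log^j(2+\lambda)$.

\begin{lemma}\label{hyperbola}
Let $\kappa_J=\#\{i\in J:l_i=\theta\}$. Then $\cD_B\in\cR_{\kappa_J}$, uniformly when
$B$ ranges over a bounded family with a common constant $c$.
\end{lemma}

\begin{proof}
Every $N_B^I$ vanishes for small $\lambda$, and the case $J=\emptyset$ is trivial.
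For $r\in\{1,2,4,\dots\}^J$ write $r^n=\prod_{i\in J}r_i^{n_i}$, and similarly $r^m$.
Define $N^I_{B,r}$ like $N_B^I$, with $\chi^2(|\xi_i|/r_i)$ in place of
$\omega(|\xi_i|)$ and with the factor $\prod_{j\in J\setminus I}\chi^2(\Lambda_j/r_j)$
inserted in the trace. These terms are nonnegative and $\sum_rN^I_{B,r}=N_B^I$.

Let $i\in J\setminus I$ and $J'=J\setminus(I\cup\{i\})$. For $\varrho\in S^*M_I$ we
apply Proposition \ref{key} with
\[
X=M_i,\quad \cH=L^2(M_{J'};\C^d),\quad W=\prod_{j\in J'}\Lambda_j^{m_j},\quad
P=W^{-1/2}\sigma_I(B)(\varrho)W^{-1/2},
\]
and with $\lambda/\prod_{j\in I}|\xi_j|^{m_j}$ in place of $\lambda$. Its hypotheses
hold by rule iii) and Lemma \ref{powers}. We let $v$ run through a joint orthonormal
eigenbasis of the $\Lambda_j$, $j\in J'$. Only $O(\prod_{j\in J'}r_j^{n_j})$ of these
vectors contribute, and on them $\Lambda_j$ is comparable to $r_j$. Summing over $v$
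and integrating over $T^*M_I$, we obtain
\[
\big|N^I_{B,r}-N^{I\cup\{i\}}_{B,r}\big|\le C\,r_i^{-1}r^n\min(1,\lambda/r^m).
\]
For each $r$ choose $i$ with $r_i$ maximal, and pair $I$ with $I\cup\{i\}$ in the
alternating sum. This gives
\begin{equation}\label{dyadic}
|\cD_B(\lambda)|\le C\sum_r\frac{r^n}{\max_ir_i}\min(1,\lambda/r^m).
\end{equation}

Put $w_i=n_i-\theta m_i$, and split $J$ into $J_+,J_0,J_-$ according to the sign of
$w_i$. Consider a shell $t\le r^m<2t$, on which $r^n\le Ct^\theta\prod r_i^{w_i}$. If
$J_+=\emptyset$, then $\sum_r(\max r_i)^{-1}\prod r_i^{w_i}$ converges. Otherwise let
$\bar r=\max_{J_+}r_i$. Since $\sum_{J_+}w_i\le1$,
\[
\frac{\prod r_i^{w_i}}{\max r_i}\le\prod_{J_+}(r_i/\bar r)^{w_i}\prod_{J_-}r_i^{w_i}.
\]
Once the ratios $r_i/\bar r$, $i\in J_+$, and the $r_i$, $i\notin J_+$, are given,
the shell leaves $O(1)$ choices for $\bar r$. The sums over the ratios and over $J_-$
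converge geometrically, and each $r_i$ with $i\in J_0$ takes $O(\log2t)$ values. In
both cases the shell contributes at most
$Ct^\theta\log^{\kappa_J}(2t)\min(1,\lambda/t)$ to \eqref{dyadic}. Since
$0<\theta<1$, summation over dyadic $t\ge1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
For $L\subset\{1,\dots,k\}$ and for a function $F$ on $(0,\infty)$ set
\[
\cD_L(\lambda)=\frac1{(2\pi)^{n_L}}\int_{S^*M_L}\cD_{\sigma_L(A)(\varrho)}(\lambda)\,d\varrho,
\qquad
T_iF(\lambda)=\int_0^\infty\omega(t)F(\lambda t^{-m_i})t^{n_i-1}dt .
\]
The operators $T_i$ commute. By homogeneity and polar coordinates,
$(\prod_{i\in L}T_i)\cD_L=\sum_{I\supset L}(-1)^{|I\setminus L|}N_A^I$. Summing over
$L$, we get the exact identity
\begin{equation}\label{mobius}
N_A=\sum_L\Big(\prod_{i\in L}T_i\Big)\cD_L .
\end{equation}

Let $F\in\cR_j$. Direct estimation shows that $T_iF\in\cR_j$ if $l_i<\theta$, and
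that $T_iF\in\cR_{j+1}$ if $l_i=\theta$. If $l_i>\theta$, the integral with $\omega$
replaced by $1$ converges and equals a constant times $\lambda^{l_i}$. The integral
with $1-\omega$ is $O(\lambda^\theta\log^j\lambda)$. So in this case
\[
T_iF\in\R\,\lambda^{l_i}\mathbf 1_{\lambda\ge1}+\cR_j .
\]
Also, $T_i(\lambda^l\log^q\lambda\,\mathbf 1_{\lambda\ge1})$ is, for $\lambda\ge1$, a
linear combination of the functions $\lambda^l\log^{q'}\lambda$ with $q'\le q$ and of
one further function. The latter is $\lambda^{l_i}$ if $l\neq l_i$, and
$\lambda^l\log^{q+1}\lambda$ if $l=l_i$.

In each term of \eqref{mobius} apply first the $T_i$ with $i\notin I_+$. By Lemma
\ref{hyperbola} the result lies in $\cR_\kappa$. Applying the remaining $T_i$, we find
\[
N_A(\lambda)\in\sum_{l\in\{l_i:\,i\in I_+\}}\lambda^lP_l(\log\lambda)\mathbf 1_{\lambda\ge1}+\cR_\kappa,
\]
with polynomials $P_l$ of degree less than $\#\{i:l_i=l\}$. Only the sets $L$ which
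meet $I_+$ contribute to the $P_l$. These polynomials are therefore determined by the
$\sigma_i(A)$, $i\in I_+$. Finally,
$\zeta(A,s)/s=\int_0^\infty N_A(\lambda)\lambda^{-s-1}d\lambda$. In this integral a
function in $\cR_\kappa$ gives a holomorphic function for
$\operatorname{Re}s>\theta$, and $\lambda^l\log^q\lambda\,\mathbf 1_{\lambda\ge1}$
gives $q!(s-l)^{-q-1}$. This proves the continuation and identifies the main term with
the residues.
\end{proof}

For $k=2$ the constants are expressed through the functions
\[
Z_i(s)=\frac1{(2\pi)^{n_i}}\int_{S^*M_i}\zeta(\sigma_i(A)(\varrho),s)\,d\varrho,\qquad
Z_{12}(s)=\frac1{(2\pi)^{n_1+n_2}}\int_{S^*M_{\{1,2\}}}
\operatorname{tr}\big(\sigma_{\{1,2\}}(A)^{-s}\big)\,d\varrho .
\]
The function $Z_{12}$ is entire, and the $Z_i$ are understood by analytic continuation.

\begin{corollary}\label{bis}
Let $k=2$, $l_1\ge l_2$, and let $A$ satisfy Assumptions \ref{ass}. Then
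\eqref{main} holds, with $C_i=Z_i(l_i)/n_i$ and
\[
C=\frac{Z_{12}(l)}{n_1m_2},\qquad
C'=\frac{\gamma_1}{n_1}+\frac{\gamma_2}{n_2}-\frac{Z_{12}'(l)}{n_1m_2}-\frac{Z_{12}(l)}{n_1n_2},
\]
where $\gamma_i$ is the constant term of the Laurent series of $Z_i$ at $l$.
\end{corollary}

\begin{proof}
If $l_2>(n_1-1)/m_1$, then $\theta=(n_1+n_2-1)/(m_1+m_2)$, $I_+=\{1,2\}$ and
$\kappa=0$. Otherwise $\theta=(n_1-1)/m_1$ and $I_+=\{1\}$, with $\kappa=1$ exactly
when $l_2=\theta$. It remains to compute the residues.

Under the transform $F\mapsto s\int F\lambda^{-s-1}d\lambda$, the operator $T_i$
becomes multiplication by $R_i(s)=(m_is-n_i)^{-1}$ plus an entire function. The
transforms of $\cD_{\{1\}}$, $\cD_{\{2\}}$ and $\cD_\emptyset$ are holomorphic for
$\operatorname{Re}s>\theta$. Hence so are
\[
Z_1-R_2Z_{12},\qquad Z_2-R_1Z_{12},\qquad \zeta(A,\cdot)-R_1Z_1-R_2Z_2+R_1R_2Z_{12}.
\]
If $l_1\ne l_2$, the residue of $\zeta(A,\cdot)$ at $l_i>\theta$ is thus
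$Z_i(l_i)/m_i$. If $l_1=l_2=l$, its singular part is
\[
\frac{Z_{12}(l)}{m_1m_2(s-l)^2}
+\frac1{s-l}\Big(\frac{\gamma_1}{m_1}+\frac{\gamma_2}{m_2}-\frac{Z_{12}'(l)}{m_1m_2}\Big).
\]
Substitution in \eqref{W} gives the stated constants.
\end{proof}

\section{Examples}\label{s4}

\begin{theorem}\label{sharp}
For all closed manifolds $M_1,\dots,M_k$ and all $m_i>0$, there is a scalar operator
satisfying Assumptions \ref{ass} for which the remainder in \eqref{W} is not
$o(\lambda^\theta\log^\kappa\lambda)$. If $k=2$, it can be chosen to be a classical
bisingular operator.
\end{theorem}

We give two constructions. Each produces two operators with the same main term whose
counting functions differ by the size of the remainder. One of the two then has the
required property.

\begin{proof}[Proof of the first assertion]
Let $A=\Lambda^m$ and $A'=\Lambda^m(1+b)$, where
\[
b=\Big(\sum_{i\in I_+}\Lambda_i^2\Big)^{-1/2}
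=\frac1{\sqrt\pi}\int_0^\infty\prod_{i\in I_+}e^{-t\Lambda_i^2}\,\frac{dt}{\sqrt t}.
\]
The local symbols of $e^{-t\Lambda_i^2}$ satisfy symbol estimates with the weight
$(1+t\langle\xi_i\rangle^2)^{-1}$. So $b\in L^{-e_i}$ for every $i\in I_+$. Therefore
$A'$ satisfies Assumptions \ref{ass} and has the same main term as $A$.

Let $\mu=(\mu_i)$ run through the joint spectrum of the $\Lambda_i$, with
multiplicity. For real $s>\theta$ close to $\theta$,
\[
s\int_0^\infty(N_A-N_{A'})\lambda^{-s-1}d\lambda
=\sum_\mu\mu^{-sm}\big(1-(1+b(\mu))^{-s}\big)\ge c\sum_\mu\mu^{-sm}b(\mu).
\]
Keep only those $\mu$ for which all $\mu_i$, $i\in I_+$, lie in the same dyadic
interval $[r,2r)$, and $\mu_i=1$ whenever $l_i<\theta$. By the usual Weyl law and
$n_{I_+}-1=\theta m_{I_+}$, the sum over $r$ is at least $c/(s-\theta)$. Each index
with $l_i=\theta$ contributes another such factor. The integral is thus at least
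$c(s-\theta)^{-\kappa-1}$, so $N_A-N_{A'}$ is not $o(\lambda^\theta\log^\kappa\lambda)$.
\end{proof}

If $I_+$ has one element, $A$ and $A'$ are tensor products of classical operators;
compare the examples on spheres in \cite{BBC}. There remains the case $k=2$,
$I_+=\{1,2\}$, which covers the first two lines of \eqref{main}. Here we need a
principal symbol with an open set of periodic orbits, and the next lemma provides it.

\begin{lemma}\label{iso}
Let $\alpha,\beta>0$ with $\alpha+\beta=1$. Let $g$ be the even function on
$(-\pi,\pi)$ given for $x>0$ by
\[
g(x)=\frac{\sin x}{(\sin\alpha x)^\alpha(\sin\beta x)^\beta},
\]
and put $\Phi(x,s)=s^\alpha(1-s)^\beta g(x)$ for $0<s<1$. Then $\Phi$ is smooth. For
$0<E<1$, the set $\{\Phi\ge E\}$ is compact and convex, $d\Phi\ne0$ on its boundary,
and its area is $2\pi(1-E)$.
\end{lemma}

\begin{proof}
We have $\log(\sin x/x)=-\sum_{j\ge1}c_jx^{2j}$ with $c_j>0$. Hence
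\[
\log g(x)=-\log(\alpha^\alpha\beta^\beta)-\sum_{j\ge1}c_j(1-\alpha^{2j+1}-\beta^{2j+1})x^{2j}.
\]
So $\log\Phi$ is smooth and strictly concave. Moreover $\Phi$ has maximum
$\Phi(0,\alpha)=1$ and tends to $0$ at the boundary. Mallows' integral
\cite[(1.2)]{EIS} (see also \cite[(6)]{LP}) states that
\[
\frac1\pi\int_0^\pi g(x)^t\,dx=\frac{\Gamma(t+1)}{\Gamma(\alpha t+1)\Gamma(\beta t+1)},
\qquad t\ge0 .
\]
Multiplying by Euler's beta integral, we get $\iint\Phi^t\,dx\,ds=2\pi/(t+1)$. A
measure on $[0,1]$ is determined by its moments, so the image of $dx\,ds$ under $\Phi$
is $2\pi\,dE$.
\end{proof}

We shall use the Bohr--Sommerfeld rule \cite{HR,CV} in the following form. Let
$p_h\sim p_0+h^2p_2+\cdots$ be a real symbol on $\R^2$, bounded with all derivatives.
Suppose that, for $e$ near a compact interval $\mathcal I$, the set $\{p_0\ge e\}$ is
compact and bounded by the simple closed curve $\{p_0=e\}$, on which $dp_0\ne0$. Let
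$h$ be small. If $e\in\mathcal I$ and the area of $\{p_0\ge e\}$ lies in
$2\pi h(\Z+\frac12)$, then $\Op_h^w(p_h)$ has an eigenvalue $e+O(h^2)$. The
eigenfunction is microlocalized on the curve.

\begin{proof}[Proof of the second assertion of Theorem \ref{sharp}]
Let $I_+=\{1,2\}$. Write $|m|=m_1+m_2$ and $|n|=n_1+n_2$, and take
$\alpha=m_1/|m|$, $\beta=m_2/|m|$.

\emph{Step 1: a one-dimensional operator.} Let $q\in C_c^\infty((0,1))$ and
$f\in C_c^\infty((-\pi,\pi))$ be $s^{m_1/2}(1-s)^{m_2/2}$ and $g(x)^{|m|}$ multiplied
by cutoffs. The cutoffs take values in $[0,1]$ and equal $1$ near the projections of
$\{\Phi\ge\frac14\}$. The Weyl symbol of $P_h=q(hD)f(x)q(hD)$ is $q^2f+O(h^2)$, and
$\{q^2f\ge E^{|m|}\}=\{\Phi\ge E\}$ for $E\ge\frac14$.

Let $\ell$ be a large integer and $\lambda_\ell=(\ell+\frac12)^{|m|}$. There are at
least $c\ell$ integers $j$ with $E=(\ell+\frac12)/j\in[\frac12,\frac34]$. For such $j$
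and $h=1/j$, the area of $\{\Phi\ge E\}$ is $2\pi h(j-\ell-\frac12)$. We thus obtain
normalized functions $\psi_j$, microlocalized in $\{\Phi\ge\frac13\}$, with
\begin{equation}\label{BS}
j^{|m|}P_{1/j}\psi_j=\mu_j\psi_j,\qquad \mu_j=\lambda_\ell+O(\ell^{|m|-2}).
\end{equation}
After a cutoff, which costs $O(\ell^{-\infty})$, we regard $\psi_j$ as a function on
$\mathbb S^1=\R/2\pi\Z$.

\emph{Step 2: the operator on $M$.} Each $M_i$ contains an open set diffeomorphic to
$\mathbb S^1\times(-3,3)^{n_i-1}$: a component if $n_i=1$, and a tube around a small
circle otherwise. Denote the coordinates by $(t_i,y_i)$ and the covariables by
$(\tau_i,\eta_i)$. A change of metric amounts to a unitary conjugation by a smooth
function, so we may take the metric flat for $|y_i|_\infty\le2$.

Let $Q_i$ be a positive invertible classical elliptic operator of order $m_i/2$ whose
complete symbol is $\tau_i^{m_i/2}$ for $|y_i|_\infty<2$, $|\eta_i|<\tau_i$. It is
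obtained by patching symbols, symmetrizing, and adding a smoothing operator of finite
rank. Let $F>0$ be a smooth function on $M$, equal to $g(t_1-t_2)^{|m|}$ when
$|y_i|_\infty\le2$ and $t_1-t_2$ is near the projection of $\{\Phi\ge\frac14\}$. Then
\[
A=(Q_1\otimes Q_2)\,F\,(Q_1\otimes Q_2)
\]
is classical and satisfies Assumptions \ref{ass}.

Take real $\rho_i\in C_c^\infty((-1,1)^{n_i-1})$ such that the integer translates of
$\rho_i^2$ sum to $1$. For $j$ as above and $\nu_i\in\Z^{n_i-1}$ with
$|\nu_i|\le c_0\ell$, put
\[
u_{j,\nu}=e^{ijt_2}\,\psi_j(t_1-t_2)\prod_{i=1,2}\rho_i(y_i)e^{2\pi i\nu_i\cdot y_i}.
\]
These functions are orthogonal, and their span $V_\ell$ has dimension at least
$c\ell^{|n|-1}$. Modulo $O(\ell^{-\infty})$, their frequencies are $\tau_1=js$ and
$\tau_2=j(1-s)$, with $s$ in a compact subset of $(0,1)$. If $c_0$ is small, they also
satisfy $|\eta_i|<\tau_i/2$. So $Q_1\otimes Q_2$ acts on the factor $\psi_j$ as
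$j^{|m|/2}q(D/j)$, and \eqref{BS} gives
\begin{equation}\label{quasi}
Au_{j,\nu}=\mu_ju_{j,\nu}+O(\ell^{-\infty})\quad\text{in }C^\infty(M).
\end{equation}
The frequency localization also shows that $\|u\|_s\asymp\ell^{s_1+s_2}\|u\|$ on
$V_\ell$, for each fixed $s\in\R^2$. With $m'=(m_1-1,m_2-1)$, it follows from
\eqref{BS} and \eqref{quasi} that
\begin{equation}\label{quasi2}
\|(A-\lambda_\ell)u\|_{-m'/2}\le C_0\|u\|_{m'/2},\qquad u\in V_\ell .
\end{equation}

\emph{Step 3: moving the cluster across $\lambda_\ell$.} Let $K=2C_0+2$ and
$A_\pm=A+\Pi\pm K\Lambda^{m'}$. Here $\Pi$ is a large multiple of a spectral
projection of $\Lambda_1\Lambda_2$ of finite rank, chosen so that $A_-$ satisfies
Assumptions \ref{ass}. The operators $A_\pm$ are classical and have the same principal
symbols, hence the same main term.

Put $T=A+\Pi-\lambda_\ell$ and $\|w\|_K^2=K\|w\|_{m'/2}^2$. Since $\Pi$ is
$O(\ell^{-\infty})$ on $V_\ell$, \eqref{quasi2} gives, for large $\ell$,
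\[
|(Tu,w)|\le\tfrac12\|u\|_K\|w\|_K,\qquad u\in V_\ell,\ w\in C^\infty(M).
\]
Let $Y$ be the range of $E_{\lambda_\ell}(A_+)$. For $w_0\in Y$ we have
$(Tw_0,w_0)\le-\|w_0\|_K^2$, so $Y\cap V_\ell=0$. For $w=w_0+u\in Y\oplus V_\ell$,
\begin{align*}
(Tw,w)&=(Tw_0,w_0)+\operatorname{Re}(Tu,w_0+w)\\
&\le-\|w_0\|_K^2+\tfrac12\big(\|w_0\|_K+\|w\|_K\big)^2\le\|w\|_K^2 .
\end{align*}
Thus $A_-\le\lambda_\ell$ on $Y\oplus V_\ell$. By the min-max principle,
\[
N_{A_-}(\lambda_\ell)-N_{A_+}(\lambda_\ell)\ge\dim V_\ell\ge c\ell^{|n|-1}\ge c'\lambda_\ell^{\theta}.
\]
Since $\kappa=0$ in this case, the proof is complete.
\end{proof}

We finally return to the divisor problem. On $\mathbb S^1\times\mathbb S^1$, the
number of nonzero eigenvalues of $D_1^2D_2^2$ not exceeding $x^2$ is
$4\sum_{j\le x}d(j)$, where $d(j)$ is the number of divisors of $j$. For every operator
of order $(2,2)$ on this torus which satisfies Assumptions \ref{ass}, Corollary
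\ref{bis} gives
\begin{equation}\label{dir}
N_A(x^2)=2C\,x\log x+C'x+O(x^{1/2}),
\end{equation}
which is Dirichlet's error term. It is attained by the differential operator
\[
A=D_1D_2\,F(t_1-t_2)\,D_1D_2+D_1^2+D_2^2+1,
\]
where $F$ is smooth, positive and periodic, with $F(t)=(2\cos\frac t2)^4$ for
$|t|\le3$.

Indeed, $g(t)=2\cos\frac t2$ when $\alpha=\beta=\frac12$, and Steps 1 and 2 give
$\|(A-\lambda_\ell)u\|\le c_1\ell^2\|u\|$ on $V_\ell$. So at least $c\ell$ eigenvalues
lie within $c_1\ell^2$ of $\lambda_\ell=(\ell+\frac12)^4$. Across that interval the main
term varies only by $O(\log\ell)$, and therefore the error in \eqref{dir} is not
$o(x^{1/2})$. Consequently, improvements of Dirichlet's exponent, starting with
Vorono\"i's $1/3$ \cite{Vo}, must use properties of $D_1^2D_2^2$ that are not shared by
the whole class. We obtain no new bound for the divisor function itself.

\begin{remark}
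For $k\ge3$, Theorem \ref{sharp} proves optimality in the class $\Lh^m$, but its
examples are polyhomogeneous only when $I_+$ has one element. We do not know whether
polyhomogeneous operators attain the remainder in all the other cases. For bisingular
operators no case is left open.
\end{remark}

\end{document}
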